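\documentclass[a4paper]{amsart}
\usepackage{geometry,amsmath,amssymb,amsthm,enumerate}
\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}[lem]{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[lem]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\sE}{\mathcal E}
\newcommand{\sG}{\mathcal G}
\newcommand{\sF}{\mathcal F}
\newcommand{\sT}{\mathcal T}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\av}[1]{\langle #1\rangle}

\title[Heterogeneous elastic wires with large diffusivity]{A diffusivity threshold of optimal order\\ for evolving heterogeneous elastic wires}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A heterogeneous elastic wire is a closed planar curve whose bending stiffness depends on a diffusing density. We determine the long-time behavior of the associated gradient flow for large diffusivity $\mu$. For every smooth stiffness, every rotation index and every initial datum, the flow converges exponentially once $\mu\ge C\int\kappa_0^2\dd s$. Here $\kappa_0$ is the initial curvature, and $C$ depends on the initial datum only through the Dirichlet norm of the density. The limit is a circle with constant density or, for rotation index zero, a perturbed figure eight. The linear growth of the threshold is optimal: for a Gaussian stiffness we construct other equilibria for all large $\mu$. In particular, there is in general no threshold which works for all initial data.
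\end{abstract}
\maketitle

\section{Introduction}

A wire made of several materials bends most easily where it is soft, and bending in turn redistributes the materials. A model for this interaction, patterned on the Canham--Helfrich energy of biomembranes, was proposed in \cite{BJSS} and extended in \cite{DLR}. A closed planar curve of length $L$ is described by its inclination angle $\theta$ and carries a density $\rho$. With the curvature $\kappa=\partial_s\theta$, its energy is
\[
\sE_\mu(\theta,\rho)=\sE^\theta(\theta,\rho)+\frac\mu2\int_0^L(\partial_s\rho)^2\dd s,\qquad
\sE^\theta(\theta,\rho)=\frac12\int_0^L\beta(\rho)(\kappa-c_0)^2\dd s .
\]
The stiffness $\beta\in C^\infty(\R)$ is positive, $c_0\in\R$ is the spontaneous curvature, and $\mu>0$ is the diffusivity. We prescribe the rotation index $\omega\in\mathbb Z$ and the mean density $\nu\in\R$. Thus, with $\phi(s)=2\pi\omega s/L$ and $\av f=\frac1L\int_0^Lf\dd s$, the pair $(\theta-\phi,\rho)$ is $L$-periodic and
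\begin{equation}\label{eq:G}
\sG(\theta,\rho):=\big(\av{\cos\theta},\av{\sin\theta},\av\rho-\nu\big)=0 .
\end{equation}
The constrained $L^2$-gradient flow reads
\begin{equation}\label{eq:flow}
\begin{cases}
\partial_t\theta=\partial_s\big(\beta(\rho)(\kappa-c_0)\big)+\lambda_{\theta1}\sin\theta-\lambda_{\theta2}\cos\theta,\\
\partial_t\rho=\mu\,\partial_s^2\rho-\frac12\beta'(\rho)(\kappa-c_0)^2-\lambda_\rho .
\end{cases}
\end{equation}
The multipliers $\lambda=(\lambda_{\theta1},\lambda_{\theta2},\lambda_\rho)$ are determined by the preservation of \eqref{eq:G} and depend continuously on $U=(\theta,\rho)\in W^{1,2}$. In particular, $\lambda_\rho=-\frac12\av{\beta'(\rho)(\kappa-c_0)^2}$. The stationary solutions are the constrained critical points of $\sE_\mu$, which we simply call \emph{critical points}. The \emph{symmetries} of the problem are the rotations $\theta\mapsto\theta+\mathrm{const}$ and the shifts in $s$. An initial datum $U_0=(\theta_0,\rho_0)\in C^\infty([0,L])$ is \emph{admissible} if it satisfies \eqref{eq:G} and the periodic extension of $(\theta_0-\phi,\rho_0)$ is $C^2$. We write $\kappa_0=\partial_s\theta_0$.

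\subsection{Previous work}
For constant stiffness, the flow of the angle goes back to Wen \cite{Wen}, and the critical points are the coverings of the circle and of the figure eight elastica \cite{LS}. The system \eqref{eq:flow} was introduced by Dall'Acqua, Langer and Rupp, see also the thesis \cite{Langer}. We rely on the following result.

\begin{thm}[\cite{DLR}, see also {\cite[Theorem 1.1]{DJLR}}]\label{thm:known}
Every admissible $U_0$ generates a unique solution $U\in C^0([0,\infty);C^2([0,L]))$ of \eqref{eq:flow}, smooth for $t>0$. It conserves $\av\theta$ and satisfies
\[
\tfrac{\mathrm d}{\mathrm dt}\sE_\mu(U)=-\|\partial_tU\|_{L^2}^2,\qquad \limsup_{t\to\infty}\|U(t)\|_{W^{3,2}}<\infty .
\]
Along some sequence $t_j\to\infty$ it converges in $C^2([0,L])$ to a critical point.
\end{thm}

If $\beta$ is analytic, the whole trajectory converges \cite{DLR}. For $\omega\ne0$ and large $\mu$, the circle with constant density is the only minimizer up to rotation \cite{BJSS,DJLR}. The closest results to ours are two theorems of Dall'Acqua, Jankowiak, Langer and Rupp \cite{DJLR} which identify the limit.

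By \cite[Theorem 1.6]{DJLR}, if $\omega\neq0$, $\beta$ is analytic and $\rho_0\equiv\nu$, then the limit is the $\omega$-fold circle with constant density for all $\mu$ above a threshold depending on $\theta_0$. The proof is by compactness and gives neither the size of the threshold nor a rate. Nonconstant $\rho_0$ is treated there only numerically \cite[Section 5.4]{DJLR}.

In \cite[Theorem 1.5]{DJLR} it is assumed instead that, for some $\bar C\ge0$,
\begin{equation}\label{eq:growth}
\beta'(x)(\nu-x)\le\bar C\beta(x)(\nu-x)^2\qquad\text{for all }x\in\R ,
\end{equation}
and that $\bar CL\sE_\mu(U_0)<\mu$. Then $\rho\to\nu$ exponentially. Moreover, $\theta$ converges to a circle if $\omega\ne0$, and to a figure eight if $\omega=0$ and $\beta$ is analytic.

\subsection{Main results and structure of the article}
Our main result removes all three hypotheses of \cite[Theorem 1.6]{DJLR} and supplies a threshold and a rate. Let $\theta_8$ be the angle function of the figure eight elastica of length $L$. For $\omega=0$, large $\mu$ and each $n\geq1$, Theorem \ref{thm:static} provides an $L/n$-periodic critical point $U_{n,\mu}$ at uniform distance $O(1/\mu)$ from $(\theta_8(n\,\cdot),\nu)$. By \emph{exponential convergence} we mean $\|U(t)-U_\infty\|_{C^2([0,L])}\le Me^{-\alpha t}$, where $M,\alpha>0$ may depend on the solution.

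\begin{thm}[Asymptotic behavior for large $\mu$]\label{thm:main}
For every $R\ge0$ there is $C=C(R,\beta,L,\nu,\omega,c_0)$ with the following property. If $U_0$ is admissible, $\|\partial_s\rho_0\|_{L^2}\le R$, and
\begin{equation}\label{eq:threshold}
\mu\ge C\int_0^L\kappa_0^2\dd s,
\end{equation}
then the solution of \eqref{eq:flow} converges exponentially to a critical point $U_\infty$. Moreover,
\begin{enumerate}[(i)]
\item if $\omega\ne0$, then $U_\infty=(\phi+\av{\theta_0-\phi},\nu)$ is an $\omega$-fold circle with constant density;
\item if $\omega=0$, then $U_\infty=U_{n,\mu}$ up to symmetries, for some $n\ge1$.
\end{enumerate}
\end{thm}

One would like a threshold that does not depend on the initial datum at all. This is impossible in general, and the order in \eqref{eq:threshold} is the right one.

\begin{thm}[Optimality]\label{thm:opt}
Let $\beta(x)=e^{-x^2}$ and $c_0=0$, and let $L,\nu,\omega$ be arbitrary. There is $C$ such that for every sufficiently large $\mu$ there is a critical point with
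\[
\int_0^L\kappa^2\dd s\le C\mu,\qquad\|\rho\|_{C^1}\le C,\qquad\max\rho-\min\rho\ge1 .
\]
\end{thm}

Taking these critical points as initial data, we see that for large $R$ the right hand side of \eqref{eq:threshold} cannot be replaced by $o(\int\kappa_0^2\dd s)$. We do not determine the best constant. Since the examples have nonconstant density, they also leave open whether a smaller threshold suffices when $\rho_0\equiv\nu$.

The method has two further consequences. First, analyticity is not needed in \cite[Theorem 1.5]{DJLR} either.

\begin{thm}[Asymptotic behavior under growth assumptions]\label{thm:growth}
Assume \eqref{eq:growth}, and let $U_0$ be admissible with $\bar CL\sE_\mu(U_0)<12\mu$. Then the solution converges exponentially. The limit has constant density and describes an $\omega$-fold circle if $\omega\ne0$, and a covering of the figure eight if $\omega=0$.
\end{thm}

For $\nu=0$, the Gaussian satisfies \eqref{eq:growth} with $\bar C=2$. By Theorem \ref{thm:opt}, the energy restriction is therefore of optimal order as $\mu\to\infty$. Second, a uniform threshold does exist for locally convex curves.

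\begin{thm}[Locally convex initial curves]\label{thm:convex}
Let $c_0=0$ and $\omega\ge1$, and let $\beta$ and $\beta'/\beta$ be bounded. There is $\mu_0=\mu_0(\beta,L,\nu,\omega)$ such that for $\mu\ge\mu_0$, every solution with admissible initial datum and $\kappa_0\ge0$ converges exponentially to an $\omega$-fold circle with constant density.
\end{thm}

In Section \ref{sec:static} we classify all critical points whose energy is at most a small multiple of $\mu$. Section \ref{sec:asymp} proves the convergence theorems. The difficulty there is that a nonconstant $\rho_0$ has energy of order $\mu$, which must not be transferred to the curve. Theorem \ref{thm:opt} is proved in Section \ref{sec:opt}.

Unless stated otherwise, $c,C>0$ and the constants in $O(\cdot)$ depend only on $\beta,L,\nu,\omega,c_0$. We use Fenchel's inequality $\int_0^L\kappa^2\dd s\ge4\pi^2/L$ without further mention. For an $L$-periodic $f$ with mean zero and Fourier coefficients $\hat f_j$, the Cauchy--Schwarz inequality gives
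\begin{equation}\label{eq:sob}
\|f\|_\infty\le\sum_j|\hat f_j|\le\sqrt{L/12}\,\|\partial_sf\|_{L^2}.
\end{equation}

\section{The static problem}\label{sec:static}

\subsection{Nondegenerate critical points}
Let $V(U,\lambda)$ be the right hand side of \eqref{eq:flow}, with $\lambda$ regarded as an independent variable. The critical points, together with their multipliers, are the zeros of the smooth map
\[
\sF=(V,\sG)\colon\big((\phi,0)+W^{2,2}_{\rm per}\big)\times\R^3\to L^2\times\R^3 .
\]
They are smooth by \cite[Proposition 2.2]{DJLR}.

\begin{defn}
A pair $(v,\sigma)$ is a \emph{Jacobi field} at a critical point $U$ if $(v,\sigma,\dot\lambda)\in\ker\sF'(U,\lambda)$ for some $\dot\lambda\in\R^3$. We call $U$ \emph{nondegenerate} if all Jacobi fields lie in the span of $(1,0)$ and $\partial_sU$, the two fields generated by the symmetries.
\end{defn}

For $h\in(-1,1)$, let $\vartheta_h$ solve $\vartheta''=-\sin\vartheta$ with $\vartheta(0)=0<\vartheta'(0)$ and energy $\frac12\vartheta'^2-\cos\vartheta=h$. Let $T(h)$ be its period and $\Gamma(h)$ the mean of $\cos\vartheta_h$. In terms of the complete elliptic integrals with parameter $(1+h)/2$, we have $T=4K$ and $T\Gamma=4(2E-K)$. Hence $T\ge2\pi$, $(T\Gamma)'<0$, and $\Gamma$ has exactly one zero $h_*\approx0.65$. The figure eight is $\theta_8(s)=\vartheta_{h_*}(T(h_*)s/L)$.

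\begin{thm}\label{thm:static}
There is $C_0$ such that the following holds for $\mu\ge C_0$.
\begin{enumerate}[(i)]
\item If $\omega=0$, then for every $n\ge1$ there is an $L/n$-periodic critical point $U_{n,\mu}$ with $\|U_{n,\mu}-(\theta_8(n\,\cdot),\nu)\|_\infty\le C_0/\mu$.
\item Every critical point with $\sE_\mu\le\mu/C_0$ is nondegenerate. Up to symmetries, it equals $(\phi,\nu)$ if $\omega\ne0$, and one of the $U_{n,\mu}$ if $\omega=0$.
\end{enumerate}
\end{thm}

\subsection{A dichotomy}
Let $U$ be a critical point for which $\delta:=(1+\sE_\mu(U))/\mu$ is small. By \eqref{eq:sob}, $|\rho-\nu|\le1$. Put $A=\frac12\av{\kappa^2}$ and $\eta=\|\partial_s\rho\|_\infty$. Integrating the equation for $\rho$, we get
\begin{equation}\label{eq:eta}
2\pi^2/L^2\le A\le C(1+\sE_\mu),\qquad\eta\le\|\partial_s^2\rho\|_{L^1}\le CA/\mu\le C\delta .
\end{equation}
After a rotation, $\lambda_{\theta2}=0$ and $\lambda_{\theta1}=\beta(\nu)\Lambda$ with $\Lambda\ge0$.

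\begin{lem}\label{lem:approx}
We have $\Lambda\le CA$ and
\begin{equation}\label{eq:approx}
\tfrac12\kappa^2=A+\Lambda\cos\theta+O(\eta A),\qquad\partial_s\kappa=-\Lambda\sin\theta+O(\eta A).
\end{equation}
\end{lem}

\begin{proof}
Let $b=\beta(\rho)/\beta(\nu)$, so that $|b-1|+|\partial_sb|\le C\eta$ and
\begin{equation}\label{eq:b}
\partial_s\big(b(\kappa-c_0)\big)=-\Lambda\sin\theta .
\end{equation}
The function $g=\frac b2(\kappa^2-c_0^2)-\Lambda\cos\theta$ satisfies $\partial_sg=-\frac12\partial_sb\,(\kappa-c_0)^2$, so its oscillation is $O(\eta A)$. By \eqref{eq:G}, $\av g=A-\frac12c_0^2+O(\eta A)$. Therefore
\[
\tfrac b2\kappa^2=A+\Lambda\cos\theta+O(\eta A).
\]
Testing this with $\cos\theta$ gives $\Lambda\av{\cos^2\theta}\le CA$. Testing \eqref{eq:b} with $\sin\theta$ gives $\Lambda\av{\sin^2\theta}\le CA$. Thus $\Lambda\le CA$ and $\kappa^2\le CA$, and \eqref{eq:approx} follows from the last display and \eqref{eq:b}.
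\end{proof}

The next lemma is a stable form of the fact that a rotating pendulum gives a closed curve only if it rotates uniformly.

\begin{lem}\label{lem:dich}
There is $\zeta\in(0,1-h_*)$, independent of $U$ and $\mu$, such that
\[
\textup{(I)}\quad\zeta\Lambda\le\eta A\qquad\text{or}\qquad\textup{(II)}\quad A\le(1-\zeta)\Lambda .
\]
\end{lem}

\begin{proof}
Suppose that both fail. Then $\Lambda>0$, and $a=A/\Lambda$ satisfies $a>1-\zeta$ and $\eta a<\zeta$. Let $d_j=(-1)^{j+1}\av{\cos j\theta}$. Then $d_0=-1$ and $|d_j|\le1$, and $d_1=0$ because the curve is closed. Inserting \eqref{eq:approx} into
\[
0=\av{\partial_s(\kappa\sin j\theta)}=\av{j\kappa^2\cos j\theta+\partial_s\kappa\sin j\theta}
\]
yields $(2j+1)d_{j+1}-4jad_j+(2j-1)d_{j-1}=O(j\eta a)$ for $j\ge1$. For $D_j=(2j+1)(d_{j+1}-d_j)$, this means
\[
D_0=1,\qquad D_j=D_{j-1}+4j(a-1)d_j+O(j\zeta).
\]
Fix $N$ with $\sum_{j=1}^N(2j+1)^{-1}>2$. If $\zeta$ is small, induction gives $d_j\ge0$ and $D_j\ge1-Cj^2\zeta\ge\frac12$ for $1\le j\le N$. Hence $d_{N+1}=\sum_{j=1}^ND_j/(2j+1)>1$, a contradiction.
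\end{proof}

Let $\delta$ be small. In case (I), \eqref{eq:approx} gives $\frac12\kappa^2=A(1+O(\eta))$, so $\kappa$ has no zero and $\omega\ne0$. In case (II), it gives $\cos\theta\ge-1+\zeta/2$, so $\omega=0$.

\begin{proof}[Proof of Theorem \ref{thm:static} for $\omega\ne0$]
We are in case (I). From $2\pi|\omega|=\int_0^L|\kappa|\dd s\ge L\sqrt A$ we get $A\le C$, and then $|\partial_s\kappa|\le C\eta$ by \eqref{eq:approx}. So $f=\frac12\beta'(\rho)(\kappa-c_0)^2$ has oscillation at most $C\eta$. Since $\mu\partial_s^2\rho=f-\av f$, we obtain $\mu\eta\le C\eta$. For large $\mu$ this forces $\eta=0$. Thus $\rho\equiv\nu$, $\Lambda=0$, and $\kappa\equiv2\pi\omega/L$.

Test the linearized equations with a Jacobi field $(v,\sigma)$. The terms containing $\dot\lambda$ vanish by the linearized constraints, and we find
\begin{align*}
0&=\int_0^L\Big(\beta(\nu)(\partial_sv)^2+2\beta'(\nu)(\kappa-c_0)\sigma\partial_sv+\tfrac12\beta''(\nu)(\kappa-c_0)^2\sigma^2+\mu(\partial_s\sigma)^2\Big)\dd s\\
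&\ge\tfrac12\beta(\nu)\|\partial_sv\|_{L^2}^2+(\mu-C)\|\partial_s\sigma\|_{L^2}^2 ,
\end{align*}
using $\av\sigma=0$. Hence $\sigma=0$ and $v$ is constant.
\end{proof}

\subsection{Perturbed figure eights}
For $\omega=0$ the curve may have up to the order of $\sqrt\mu$ lobes, so we need estimates that are uniform in their number.

\begin{proof}[Proof of Theorem \ref{thm:static} for $\omega=0$]
\emph{Step 1: A return map.} Put $\eps=\mu^{-1/2}$, $x=\sqrt\Lambda s$, $\hat c=c_0/\sqrt\Lambda$ and $m=\lambda_\rho/\Lambda$. In the variable $x$, the stationary equations become
\begin{equation}\label{eq:ode}
\big(\beta(\rho)(\theta'-\hat c)\big)'=-\beta(\nu)\sin\theta,\qquad\rho'=\eps q,\qquad q'=\eps\big(\tfrac12\beta'(\rho)(\theta'-\hat c)^2+m\big).
\end{equation}
They have the first integral
\[
h=\frac{\beta(\rho)(\theta'^2-\hat c^2)+q^2-2m(\rho-\nu)}{2\beta(\nu)}+\frac{\hat c^2}2-\cos\theta .
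\]
Write $z=(\rho,q)$ and $z_*=(\nu,0)$. On the section $\{\theta=0,\ \theta'>0\}$ we use $(z,h)$ as coordinates. For $\eps=0$ and $z=z_*$, the solution starting there is $\theta=\vartheta_h$, whatever the values of $\hat c$ and $m$.

Let $0\le h\le1-\zeta/2$, $|\hat c|\le|c_0|L/\pi$ and $|m|\le M$, where $M$ is a large constant. If $z$ lies in a small closed ball around $z_*$ and $|\eps|$ is small, the solution returns to the section after a time $\sT\in(\pi,\ell_+)$, where $\ell_+=2T(1-\zeta/2)$. The return map is $z\mapsto z+\eps G(z)$, with
\[
G=(G_1,G_2)=\int_0^{\sT}\big(q,\ \tfrac12\beta'(\rho)(\theta'-\hat c)^2+m\big)\dd x .
\]
Let also $Y_1=\int_0^\sT(\rho-\nu)\dd x$ and $Y_2=\int_0^\sT\cos\theta\dd x$. These are smooth functions of $(z,h,m,\hat c,\eps)$ on a fixed compact set.

Consider successive returns $z_0,\dots,z_n$ in the ball, and put $w_j=z_{j+1}-z_j=\eps G(z_j)$. Then $|w_{j+1}-w_j|\le C\eps|w_j|$, and the mean of the $w_j$ is $(z_n-z_0)/n$. Therefore
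\begin{equation}\label{eq:yorke}
\max_j|w_j|\le2|z_n-z_0|/n\qquad\text{if $n\eps$ is small.}
\end{equation}
This is a discrete version of Yorke's lower bound for periods \cite{Yorke}.

\emph{Step 2: Construction of $U_{n,\mu}$.} For $\xi=(\rho,q,h,\ell,m)$ with $\ell\in[\pi,\ell_+]$, set
\[
\Psi(\xi)=(Y_1,\ G_1,\ Y_2,\ \sT-\ell,\ G_2),\qquad\text{evaluated at }\hat c=\frac{c_0L}{n\ell}.
\]
The integer $n$ enters only through the bounded parameter $c_0L/n$. For $\eps=0$ we have $Y_1=\sT(\rho-\nu)$ and $G_1=\sT q$. If also $z=z_*$, then $Y_2=T(h)\Gamma(h)$, $\sT=T(h)$, and $G_2$ is affine in $m$ with slope $T(h)$. So for $\eps=0$ there is exactly one zero, it lies in the interior of the domain if $M$ is large, and $\Psi'$ is triangular there with nonzero diagonal. By compactness and the implicit function theorem, $\Psi$ has exactly one zero for all small $|\eps|$, uniformly in $n$. This zero depends smoothly on $\eps$, and $\Psi'$ is invertible there.

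The zero gives an $\ell$-periodic solution of \eqref{eq:ode}, and $\int_0^\ell\sin\theta\dd x=0$ by the first equation. Setting $x=n\ell s/L$, we obtain a critical point $U_{n,\mu}$. The problem is invariant under $(\eps,q)\mapsto(-\eps,-q)$, so by uniqueness $U_{n,\mu}$ is even in $\eps$. This proves (i).

\emph{Step 3: Uniqueness.} Let $U$ be a critical point with $\delta$ small. We are in case (II), so $1/C\le A/\Lambda\le1-\zeta$. By \eqref{eq:eta} and \eqref{eq:approx},
\[
|\hat c|\le|c_0|L/\pi,\quad|m|\le C,\quad|\rho-\nu|\le C\delta,\quad q^2\le\mu\eta^2/\Lambda\le C\delta,\quad h=A/\Lambda+O(\delta).
\]
Thus Step 1 applies. Modulo $2\pi$ we have $|\theta|<\pi$. Since $\av{\sin\theta}=0$, the function $\theta$ has zeros, and they are simple by \eqref{eq:approx}. After a shift, $\theta(0)=0<\kappa(0)$. If $s=L$ is the $n$-th return, then $n\le\sqrt\Lambda L/\pi$, hence $n\eps\le C\sqrt\delta$. Since $z_n=z_0$, \eqref{eq:yorke} gives $z_1=z_0$. So $U$ is $L/n$-periodic and yields a zero of $\Psi$ with $\ell=\sqrt\Lambda L/n$. Hence $U=U_{n,\mu}$.

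\emph{Step 4: Nondegeneracy.} Let $(v,\sigma)$ be a Jacobi field at $U$. Since $\Lambda>0$, subtracting a multiple of $(1,0)$ achieves $\dot\lambda_{\theta2}=0$. Subtracting a multiple of $\partial_sU$ then achieves $v(0)=0$. Solve the stationary equations with multipliers $\lambda+\tau\dot\lambda$ and with the Cauchy data of $U+\tau(v,\sigma)$ at $s=0$. The solution starts on the section and equals $U+\tau(v,\sigma)+O(\tau^2)$ in $C^1([0,2L])$, with constants that may depend on $U$.

Consequently, its $n$-th return occurs at $s=L+O(\tau^2)$, we have $z_n-z_0=O(\tau^2)$, and \eqref{eq:G} holds up to $O(\tau^2)$. By \eqref{eq:yorke}, $z_j=z_0+O(\tau^2)$ for all $j\le n$. Its data $\xi(\tau)$, with $\ell=\sqrt{\Lambda(\tau)}L/n$, therefore satisfy $\Psi(\xi(\tau))=O(\tau^2)$, and so $\xi'(0)=0$. Since $\xi$ determines the multipliers and the Cauchy data, $(v,\sigma)=0$.
\end{proof}

\section{Asymptotic behavior}\label{sec:asymp}

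\subsection{The initial layer}
The Dirichlet energy of $\rho_0$ is dissipated at the cost of a bounded factor in the bending energy.

\begin{lem}\label{lem:layer}
For every $R\ge0$ there is $C_R$, independent of $\mu$, such that $\|\partial_s\rho_0\|_{L^2}\le R$ and $C_R\sE^\theta(U_0)\le\mu$ imply
\[
\lim_{t\to\infty}\sE_\mu(U(t))\le C_R\,\sE^\theta(U_0).
\]
\end{lem}

\begin{proof}
Let $f$ be the periodic solution of $\partial_tf=\mu\partial_s^2f$ with $f(0)=\rho_0-\nu$, and let $R'=R\sqrt{L/12}$. Each Fourier mode of $f$ decays monotonically. So \eqref{eq:sob} gives, for every $\mu$,
\[
\|f(t)\|_\infty\le R',\qquad\int_0^\infty\|\partial_tf\|_\infty\dd t\le R'.
\]
The function $\sigma=\rho-\nu-f$ has mean zero, vanishes at $t=0$, and solves
\[
\partial_t\sigma=\mu\partial_s^2\sigma-\tfrac12\beta'(\rho)(\kappa-c_0)^2-\lambda_\rho .
\]
Consider $F=\sE^\theta(U)+\frac\mu2\|\partial_s\sigma\|_{L^2}^2$, for which $F(0)=\sE^\theta(U_0)$. Integrating by parts and using that \eqref{eq:G} is preserved, we find
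\[
F'=-\|\partial_t\theta\|_{L^2}^2-\|\partial_t\sigma\|_{L^2}^2+\frac12\int_0^L\beta'(\rho)(\kappa-c_0)^2\,\partial_tf\dd s .
\]
Let $B=\max_{|x-\nu|\le R'+1}|\beta'(x)/\beta(x)|$ and $C_R=(1+L)e^{BR'}$. As long as $\|\sigma\|_\infty\le1$, we have $F'\le B\|\partial_tf\|_\infty F$, and hence $F\le e^{BR'}F(0)$. By \eqref{eq:sob}, this implies $\|\sigma\|_\infty^2\le LF/(6\mu)\le1/6$. The bound on $F$ therefore holds for all times. Since $f\to0$ in $C^1$, we have $\sE_\mu(U)-F\to0$.
\end{proof}

\subsection{Exponential convergence}
Nondegeneracy yields a {\L}ojasiewicz--Simon inequality with exponent $\frac12$ and needs no analyticity. This principle is well known, cf.\ \cite{Simon,Chill}. We include the proof in our constrained setting.

\begin{lem}\label{lem:exp}
If a solution satisfies $U(t_j)\to U_*$ in $C^2([0,L])$ for some $t_j\to\infty$, where $U_*$ is a nondegenerate critical point, then it converges exponentially to $U_*$.
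\end{lem}

\begin{proof}
Let $\mathcal K$ be the span of $(1,0)$ and $\partial_sU_*$. The operator $\sF'(U_*,\lambda_*)$ is Fredholm, since its principal part is $\operatorname{diag}(\beta(\rho_*),\mu)\partial_s^2$. It is injective on $\{(y,\dot\lambda):y\perp_{L^2}\mathcal K\}$, by nondegeneracy and the linear independence of $\sin\theta_*$ and $\cos\theta_*$. So it is bounded below on this subspace. With constants depending on $U_*$ and $\mu$, we obtain
\[
\|W-U_*\|_{W^{2,2}}\le C\|V(W,\lambda(W))\|_{L^2}
\]
for all $W$ near $U_*$ in $W^{2,2}$ with $\sG(W)=0$ and $W-U_*\perp\mathcal K$. Taylor's formula for the Lagrangian gives $|\sE_\mu(W)-\sE_\mu(U_*)|\le C\|W-U_*\|_{W^{2,2}}^2$. Thus
\begin{equation}\label{eq:loj}
|\sE_\mu(W)-\sE_\mu(U_*)|\le C\|V(W,\lambda(W))\|_{L^2}^2 .
\end{equation}
Both sides are invariant under the symmetries, so the orthogonality condition can be dropped. Indeed, let $gU_*$ be a point of the symmetry orbit of $U_*$ that is $L^2$-closest to $W$. Then $g^{-1}W-U_*\perp\mathcal K$. By interpolation, $gU_*$ is $W^{2,2}$-close to $U_*$, and hence so is $g^{-1}W$.

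By the $W^{3,2}$-bound and interpolation, there is $r>0$ such that \eqref{eq:loj} holds for $W=U(t)$ whenever $t$ is large and $\|U(t)-U_*\|_{L^2}<r$. The function $D=\sE_\mu(U)-\sE_\mu(U_*)$ decreases to zero. We may assume $D>0$, as otherwise the solution becomes stationary. At such times $t$,
\[
D'\le-cD,\qquad\|\partial_tU\|_{L^2}\le-C(\sqrt D)' .
\]
By the second inequality, the solution stays in the $r$-ball after $t_j$ if $j$ is large. Then $\|U(t)-U_*\|_{L^2}\le C\sqrt{D(t)}$ decays exponentially. Interpolation with $W^{3,2}$ gives exponential decay in $C^2$.
\end{proof}

\subsection{Identification of the limit}
In the following proofs, $U_*=(\theta,\rho)$ denotes a critical point at which the solution accumulates, see Theorem \ref{thm:known}.

\begin{proof}[Proof of Theorem \ref{thm:main}]
By \eqref{eq:sob}, $\sE^\theta(U_0)\le C(R)\int_0^L\kappa_0^2\dd s$. If the constant in \eqref{eq:threshold} is large, then $\mu\ge C_0$, and Lemma \ref{lem:layer} gives $\sE_\mu(U_*)\le\mu/C_0$. Now apply Theorem \ref{thm:static} and Lemma \ref{lem:exp}. For $\omega\ne0$, the rotation is fixed by the conservation of $\av\theta$.
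\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:growth}]
Test the stationary equation for $\rho$ with $\rho-\nu$. By \eqref{eq:growth} and \eqref{eq:sob},
\[
\mu\|\partial_s\rho\|_{L^2}^2\le\bar C\,\sE^\theta(U_*)\|\rho-\nu\|_\infty^2\le\tfrac1{12}\bar CL\,\sE_\mu(U_0)\|\partial_s\rho\|_{L^2}^2 .
\]
So $\rho\equiv\nu$, and $U_*$ is also critical for the constant stiffness $\beta(\nu)$ and any diffusivity. It is thus a covering of a circle or of the figure eight \cite{LS}.

Letting $x\to\nu$ in \eqref{eq:growth} shows that $\beta'(\nu)=0$ and $-\beta''(\nu)\le\bar C\beta(\nu)$. A Jacobi field $(v,\sigma)$ therefore satisfies $\mu\partial_s^2\sigma=\frac12\beta''(\nu)(\kappa-c_0)^2\sigma+\dot\lambda_\rho$, and the same estimate gives $\sigma=0$. Then $(v,0)$ is a Jacobi field for the constant stiffness and any diffusivity. Theorem \ref{thm:static}, applied to that problem with a large diffusivity, shows that $v$ lies in the span of $1$ and $\kappa$. So $U_*$ is nondegenerate, and Lemma \ref{lem:exp} applies.
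\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:convex}]
For $c_0=0$, the flow preserves nonnegativity of the curvature \cite[Theorem 1.3]{DJLR}. So $p=\beta(\rho)\kappa\ge0$ at $U_*$. After a rotation,
\[
\partial_sp=-\lambda_{\theta1}\sin\theta,\qquad\partial_s^2p=-\frac{\lambda_{\theta1}\cos\theta}{\beta(\rho)}\,p,\qquad\lambda_{\theta1}\ge0 .
\]
By uniqueness for the second equation, $p>0$. Also $\int_0^Lp\dd s\le2\pi\omega\sup\beta$.

Since $\av{\cos\theta}=0$, the set $\{\cos\theta>-\sqrt3/2\}\subset\R/L\mathbb Z$ has measure at least $c$. Since $\theta$ is increasing, it splits into $3\omega$ intervals $I$, on each of which $|\sin\theta|\ge\frac12$ or $\cos\theta\ge\sqrt3/2$. In the first case $\lambda_{\theta1}|I|^2/4\le\int_Ip\dd s\le C$. In the second case $\lambda_{\theta1}|I|^2\le C$ by Sturm's comparison theorem. Hence $\lambda_{\theta1}\le C$, so $p\le C$ and $\sE^\theta(U_*)=\frac12\int_0^Lp\kappa\dd s\le C$. The equation for $\rho$ gives $\mu\|\partial_s\rho\|_\infty\le2\sup|\beta'/\beta|\,\sE^\theta(U_*)$. So $\sE_\mu(U_*)\le C$ for $\mu\ge1$, and we conclude with Theorem \ref{thm:static} and Lemma \ref{lem:exp}.
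\end{proof}

\section{Optimality of the threshold}\label{sec:opt}

In this section $\beta(x)=e^{-x^2}$, $c_0=0$ and $\eps=\mu^{-1/2}$. We view a curve with variable stiffness as a pendulum of variable length, cf.\ \cite{GPW}, and let the density vary slowly. The pendulum oscillates where the wire is stiff. It approaches its separatrix where the wire is soft, which produces long, almost straight pieces. We use the lengths of these pieces to satisfy the constraints.

Periodic orbits crossing a slowly moving separatrix have been studied in \cite{NST,VNST}. Here we also have to meet \eqref{eq:G} and prescribe the rotation index, and we give a direct construction.

\subsection{A slow--fast system}
For $m\in\R$, consider
\begin{equation}\label{eq:sf}
\eps\theta'=\frac P{\beta(\rho)},\qquad\eps P'=-\sin\theta,\qquad\rho'=Q,\qquad Q'=-2\rho k+m,
\end{equation}
where $k=P^2/(2\beta(\rho))=\frac\eps2P\theta'$. The pendulum energy $h=k-\cos\theta$ satisfies
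\begin{equation}\label{eq:H}
h'=2\rho Qk,\qquad H:=h+\tfrac12Q^2-m\rho=\text{const}.
\end{equation}
From a solution $(\theta,P,\rho,Q)(x)$ we obtain the further solutions
\begin{equation}\label{eq:sym}
(2\pi j-\theta,P,\rho,-Q)(-x),\qquad(\theta,-P,\rho,-Q)(-x),\qquad(-\theta,P,-\rho,Q)(-x),
\end{equation}
where $j\in\mathbb Z$, and $m$ is replaced by $-m$ in the third.

Let $\omega\neq0$. It suffices to find a solution on an interval $[0,x_*]$ with
\begin{equation}\label{eq:bvp}
\theta(0)=-\pi,\quad\theta(x_*)=0,\quad Q(0)=Q(x_*)=0,\quad\int_0^{x_*}\cos\theta\dd x=\int_0^{x_*}(\rho-\nu)\dd x=0,
\end{equation}
such that $x_*,P,\rho,Q$ are bounded uniformly in $\eps$ and $\max\rho-\min\rho\ge1$. Indeed, the first symmetry in \eqref{eq:sym} extends it to $\R$, with $(P,\rho,Q)$ periodic of period $2x_*$ and $\theta(x+2x_*)=\theta(x)+2\pi$. The equation for $P$ gives $\int_0^{2x_*}\sin\theta\dd x=0$. Set $x=2|\omega|x_*s/L$, and replace $\theta$ by $-\theta$ if $\omega<0$. The result is a critical point as in Theorem \ref{thm:opt}. For $\omega=0$ we require $\theta(0)=0$ instead and set $x=2x_*s/L$.

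We next describe the averaged motion. Let $J(h)$ be the area enclosed by the orbit of $(\vartheta_h,\vartheta_h')$, so that $J'=T$, $J(-1^+)=0$ and $J(1^-)=16$. For frozen $\rho$ and $h\in(-1,1)$, the pair $(\theta,P)$ oscillates with angular frequency $\Omega/\eps$, where $\Omega=2\pi/(\sqrt{\beta(\rho)}\,T(h))$. The mean of $k$ is $J(h)/(2T(h))$. For $m=0$, the averaged system is therefore
\begin{equation}\label{eq:av}
\rho'=Q,\qquad Q'=-\rho\,J(h)/T(h),\qquad h'=\rho Q\,J(h)/T(h).
\end{equation}
It conserves $h+\frac12Q^2$ and $J(h)\sqrt{\beta(\rho)}$. For $r>0$, it thus has an orbit issuing from $(\rho,Q,h)=(-r,0,1)$, given by
\[
h=h_r(\rho):=J^{-1}\big(16e^{(\rho^2-r^2)/2}\big),\qquad Q=Q_r(\rho):=\sqrt{2(1-h_r(\rho))},\qquad-r<\rho\le0 .
\]
Note that $r\mapsto h_r(0)$ is strictly decreasing. Since $T(h)\le C(1-h)^{-1/3}$, we have $16-J(h)\le C(1-h)^{2/3}$, and hence
\begin{equation}\label{eq:int}
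1/Q_r(\rho)\le C\min\{1,r(r+\rho)\}^{-3/4}.
\end{equation}
So the integrals
\[
(S,X,M,\Phi)(r):=\int_{-r}^0\big(1,\ \Gamma(h_r(\rho)),\ \rho,\ \Omega(\rho,h_r(\rho))\big)\frac{\mathrm d\rho}{Q_r(\rho)}
\]
are finite and continuous in $r$. As $r\to\infty$, we have $h_r\to-1$ uniformly on $[1-r,0]$, and $\Gamma(h)\to1$ as $h\to-1$. With \eqref{eq:int}, this gives
\begin{equation}\label{eq:larger}
S(r)/r\to\tfrac12,\qquad X(r)/r\to\tfrac12,\qquad\Phi(r)\to\infty .
\end{equation}

We use the one-frequency averaging theorem \cite[\S52]{Arnold}. It concerns smooth systems $y'=f(y,\varphi,\eps)$, $\varphi'=\Omega(y)/\eps+g(y,\varphi,\eps)$ which are $2\pi$-periodic in $\varphi$, with $\Omega>0$. On bounded intervals, $y$ stays within $O(\eps)$ of the solution of the averaged system, as long as the latter remains in a compact subset of the domain. It does not apply near $h=1$, where we argue directly.

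\subsection{Leaving the separatrix}
Fix compact intervals $I_r,I_\tau\subset(0,\infty)$ and $B\ge1$. We consider solutions of \eqref{eq:sf} with $|m|\le B\eps^2$ and
\begin{equation}\label{eq:data}
\theta(0)+\pi\ge0,\quad P(0)\ge0,\quad\theta(0)+\pi+P(0)=e^{-\tau/\eps},\quad\rho(0)=-r,\quad|Q(0)|\le B\eps,
\end{equation}
where $r\in I_r$ and $\tau\in I_\tau$. Constants may now depend on $I_r,I_\tau,B$. All error terms refer to $\eps\to0$ and are uniform in the data.

\begin{lem}\label{lem:sep}
For small $\eps$ the following holds.
\begin{enumerate}[(i)]
\item The angle $\theta$ increases until it reaches $0$, transversally, at a point $\ell\in[c_1\tau,C_1\tau]$, where $c_1,C_1>0$ depend only on $I_r$. On $[0,\ell]$ we have $P=O(1)$, $Q=O(\eps)$ and $\rho=-r+O(\eps)$. Moreover,
\[
\int_0^\ell\cos\theta\dd x=-\ell+O(\eps),\qquad Q(\ell)=Q(0)+\eps\big(4r\sqrt{\beta(r)}+o(1)\big).
\]
\item Suppose in addition that $Q(0)\ge\eps/B$, or that $Q(0)=0\le m$. Then $\rho$ has a first zero $\bar x>\ell$, and $Q(\bar x)>0$. On $(0,\bar x]$ we have $|\theta|<\pi$ and $P,Q=O(1)$. If $\psi$ is the continuous argument of $P+i\theta$ with $\psi(\ell)=0$, then
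\begin{gather*}
\bar x-\ell=S(r)+o(1),\qquad\int_\ell^{\bar x}\cos\theta\dd x=X(r)+o(1),\qquad\int_\ell^{\bar x}\rho\dd x=M(r)+o(1),\\
h(\bar x)=h_r(0)+o(1),\qquad\eps\psi(\bar x)=\Phi(r)+o(1).
\end{gather*}
\end{enumerate}
\end{lem}

\begin{proof}
\emph{Step 1: The first half swing.} Put $u=\theta+\pi$, and consider the maximal interval on which $u\le\pi$ and $|\rho+r|\le r/2$. There $c\le\beta(\rho)\le1$, both $u$ and $P$ increase, and $(P^2/2)'=\beta(\rho)u'\sin u$. So $P\le C$, and $P\ge c$ once $u\ge\pi/2$. While $u\le\pi/2$, the sum $w=u+P$ satisfies $cw\le\eps w'\le Cw$. These constants depend only on $I_r$. Hence the interval has length at most $C_1\tau$, and at least $c_1\tau$ if $u$ reaches $\pi$.

On this interval $\int k\dd x=\frac\eps2\int P\dd u=O(\eps)$. So $Q=O(\eps)$ and $\rho=-r+O(\eps)$, and the interval ends with $u=\pi$. By \eqref{eq:H}, $h=1+O(\eps^2)$. Therefore $\int_0^\ell(1+\cos\theta)\dd x=\int_0^\ell(k+1-h)\dd x=O(\eps)$, and
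\[
\int_0^\ell k\dd x=\frac\eps2\int_{\theta(0)}^0\sqrt{2\beta(\rho)(h+\cos\theta)}\dd\theta=\eps\big(2\sqrt{\beta(r)}+o(1)\big).
\]
Integrating the equation for $Q$ proves (i).

\emph{Step 2: The layer near the separatrix.} Under the assumptions of (ii), $Q(0)+mx\ge0$ for $x\le\eps^{-1/2}$. As long as $\rho\le0$ and $x\le\eps^{-1/2}$, we thus have
\begin{equation}\label{eq:Q}
Q(x)\ge\int_0^x2|\rho|k\dd y\ge0,\qquad h'\le0 .
\end{equation}
By (i), $Q(\ell)^2-Q(0)^2\ge c\eps^2$ and $m(\rho(\ell)+r)=O(\eps^3)$. Since $h(0)-1$ is exponentially small, conservation of $H$ gives $h(\ell)\le1-c\eps^2$. So $h<1$ and $|\theta|<\pi$ from then on.

Fix a small $\zeta>0$, and let $[\ell,x_\zeta]$ be the maximal interval on which $h\ge1-\zeta$, $\rho\le-r/2$ and $x\le\eps^{-1/2}$. Let $\ell=x_0<x_1<\dots$ be the zeros of $\theta$ in it. Where $|\theta|\le\pi/2$, we have $k\ge\frac12$. Hence $\int_{x_j}^{x_{j+1}}k\dd x=\frac\eps2\int|P||\mathrm d\theta|\ge c\eps$. By \eqref{eq:Q}, $Q\ge c(j+1)\eps$ beyond $x_j$. By \eqref{eq:H}, $h$ then drops by at least $c(j+1)\eps^2$ on $[x_j,x_{j+1}]$. It follows that
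\[
1-h(x_j)\ge d_j:=c(j+1)^2\eps^2 .
\]
In particular, there are at most $C\sqrt\zeta/\eps$ zeros.

Between $x_j$ and the next zero (or $x_\zeta$), $P$ is monotone and $|P|\le2$. The part where $|\theta|\le\pi/2$ thus has length $O(\eps)$. On the rest,
\[
(\eps P')^2=\sin^2\theta\ge1+\cos\theta=k+1-h\ge\tfrac12P^2+d_j ,
\]
so its length is at most $\eps\int_{-2}^2(\frac12P^2+d_j)^{-1/2}\dd P\le C\eps\log(2/d_j)$. Summing over $j$, we get
\begin{equation}\label{eq:layer}
x_\zeta-\ell\le C\sqrt\zeta\log(1/\zeta).
\end{equation}
Since $\psi$ is increasing for $|\theta|<\pi$ and $\psi(x_j)=j\pi$, we also have $0\le\eps\psi(x_\zeta)\le C\sqrt\zeta$. By \eqref{eq:H}, $Q$ is bounded, so $|\rho(x_\zeta)+r|\le C\sqrt\zeta\log(1/\zeta)$. For small $\zeta$, the interval therefore ends with $h=1-\zeta$ and $Q=\sqrt{2\zeta}+o(1)$.

\emph{Step 3: Averaging.} The solution of \eqref{eq:av} starting at $(\rho(x_\zeta),\sqrt{2\zeta},1-\zeta)$ lies on the orbit $h=h_{r'}(\rho)$, $Q=Q_{r'}(\rho)$, where
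\[
r'^2=\rho(x_\zeta)^2+2\log\big(16/J(1-\zeta)\big).
\]
It reaches $\rho=0$ transversally, and for fixed $\zeta$ it stays in a compact subset of $\{-1<h<1\}$. Apply the averaging theorem with the angle variable $\varphi$ of the frozen pendulum and the slow variables $\rho,Q,h,\int\cos\theta,\int\rho$. Both $\varphi$ and $\psi$ count the turns of $(\theta,P)$, so their increments differ by a bounded amount. It follows that $\bar x$ exists and $h(\bar x)=h_{r'}(0)+o(1)$. Moreover, up to $o(1)$, the increments of $x$, $\int\cos\theta$, $\int\rho$ and $\eps\psi$ over $[x_\zeta,\bar x]$ are the integrals defining $(S,X,M,\Phi)(r')$, taken over $[\rho(x_\zeta),0]$.

Now let first $\eps\to0$ and then $\zeta\to0$. Then $r'\to r$ and $\rho(x_\zeta)\to-r$ uniformly, and (ii) follows from \eqref{eq:int} and \eqref{eq:layer}.
\end{proof}

\subsection{Closing the curve}
We use the Poincar\'e--Miranda theorem \cite{Kulpa}: a continuous map $F$ from a box in $\R^n$ to $\R^n$ has a zero if each $F_i$ has opposite signs on the two faces orthogonal to the $i$-th axis.

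\begin{proof}[Proof of Theorem \ref{thm:opt}]
Assume first that $\omega\ne0$.

\emph{Step 1: Two arcs.} By \eqref{eq:larger}, we can fix $2\le r_-<r_+$ with $\Phi(r_-)<\Phi(r_+)$ and
\begin{equation}\label{eq:room}
rX(r)>|\nu|\big(X(r)+S(r)\big),\quad X(r)>0\qquad\text{for }r\in[r_-,r_+].
\end{equation}
Let $I_r=[r_--1,r_++1]$, and choose $\alpha_\pm$ with $0<\alpha_-<4r\sqrt{\beta(r)}<\alpha_+$ on $I_r$. Our five parameters range over the box
\[
r_1\in[r_-,r_+],\qquad r_2-r_1\in[-d,d],\qquad\alpha\in[\alpha_-,\alpha_+],\qquad\tau_1,\tau_2\in I_\tau=[\tau_-,\tau_+],
\]
where $d\in(0,1)$ and $\tau_\pm$ are chosen below, independently of $\eps$. Consider the solutions of \eqref{eq:sf} with initial values
\begin{align*}
(\theta_1,P_1,\rho_1,Q_1)(0)&=(-\pi,\ e^{-\tau_1/\eps},\ -r_1,\ 0)&&\text{and parameter }m,\\
(\theta_2,P_2,\rho_2,Q_2)(0)&=(-\pi+e^{-\tau_2/\eps},\ 0,\ -r_2,\ \alpha\eps)&&\text{and parameter }-m .
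\end{align*}
Denote their pendulum energies by $h^{(1)}$ and $h^{(2)}$. We choose $m$ so that they have the same value of $H$, that is,
\[
(r_1+r_2)\,m=\tfrac12\alpha^2\eps^2+h^{(2)}(0)-h^{(1)}(0).
\]
The last difference is exponentially small, so $0<m\le B\eps^2$ for a suitable $B$. Both parts of Lemma \ref{lem:sep} apply to both solutions and give $\ell_i$, $\bar x_i$ and $\psi_i$.

By the second symmetry in \eqref{eq:sym}, part (i) also applies to the second solution run backwards. It gives $\tilde\ell\in[c_1\tau_2,C_1\tau_2]$ with $\theta_2(-\tilde\ell)=0$. Put $l_1=\ell_1$ and $l_2=\ell_2+\tilde\ell$. By transversality, all these quantities depend continuously on the parameters.

\emph{Step 2: Five equations.} Let $N=\lfloor(\Phi(r_-)+\Phi(r_+))/(2\pi\eps)\rfloor$. By Lemma \ref{lem:sep},
\begin{align*}
F_1&:=\eps\big(\psi_1(\bar x_1)+\psi_2(\bar x_2)-2\pi N\big)=\Phi(r_1)+\Phi(r_2)-\Phi(r_-)-\Phi(r_+)+o(1),\\
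F_2&:=h^{(1)}(\bar x_1)-h^{(2)}(\bar x_2)=h_{r_1}(0)-h_{r_2}(0)+o(1),\\
F_3&:=Q_2(-\tilde\ell)/\eps=\alpha-4r_2\sqrt{\beta(r_2)}+o(1).
\end{align*}
The two constraints will be expressed by
\begin{align*}
Z_1&:=\int_0^{\bar x_1}\cos\theta_1\dd x+\int_{-\tilde\ell}^{\bar x_2}\cos\theta_2\dd x=-l_1-l_2+X(r_1)+X(r_2)+o(1),\\
Z_2&:=\int_0^{\bar x_1}(\rho_1-\nu)\dd x+\int_{-\tilde\ell}^{\bar x_2}(-\rho_2-\nu)\dd x\\
&\phantom{:}=-(r_1+\nu)l_1+(r_2-\nu)l_2+M(r_1)-M(r_2)-\nu\big(S(r_1)+S(r_2)\big)+o(1).
\end{align*}
The matrix of coefficients of $(l_1,l_2)$ has determinant $-(r_1+r_2)\neq0$. Applying its inverse to $(Z_1,Z_2)$, we obtain continuous functions
\[
F_4=l_1-a_1(r_1,r_2)+o(1),\qquad F_5=l_2-a_2(r_1,r_2)+o(1).
\]
Here $a_1,a_2$ are continuous and independent of $\eps$, and by \eqref{eq:room},
\[
a_{1,2}(r,r)=X(r)\mp\frac\nu r\big(X(r)+S(r)\big)>0 .
\]

Choose $d$ so small that $a_1,a_2>0$ on the box, and that the leading term of $F_1$ is negative for $r_1=r_-$ and positive for $r_1=r_+$. Then choose $\tau_\pm$ with $2C_1\tau_-<a_i<c_1\tau_+$ on the box. For all small $\eps$, the functions $F_1,\dots,F_5$ have opposite signs on the pairs of faces belonging to $r_1$, $r_2-r_1$, $\alpha$, $\tau_1$, $\tau_2$, respectively. So they have a common zero.

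\emph{Step 3: Gluing.} At this zero, $F_1=0$ says that $(\theta_1,P_1)(\bar x_1)$ and $(-\theta_2,P_2)(\bar x_2)$ lie on the same ray from the origin. By $F_2=0$, they have the same value of $\frac12P^2-\cos\theta$. This function is strictly increasing along rays in the strip $|\theta|<\pi$, so the two points coincide. Since the values of $H$ agree and $Q_i(\bar x_i)>0$, also $Q_1(\bar x_1)=Q_2(\bar x_2)$.

By the third symmetry in \eqref{eq:sym}, the first solution therefore continues beyond $\bar x_1$ as
\[
(-\theta_2,P_2,-\rho_2,Q_2)(\bar x_1+\bar x_2-x),\qquad\bar x_1\le x\le x_*:=\bar x_1+\bar x_2+\tilde\ell .
\]
At $x_*$ we have $\theta=0$, and $Q=0$ because $F_3=0$. Together with $Z_1=Z_2=0$, this is \eqref{eq:bvp}. The required bounds hold by Lemma \ref{lem:sep}, and $\rho$ takes the values $-r_1$ and $r_2$.

\emph{Step 4: The case $\omega=0$.} Give the first solution initial values of the same form as the second, with a sixth parameter $\alpha_1\in[\alpha_-,\alpha_+]$. Equality of the values of $H$ determines $m=O(\eps^2)$. Its sign no longer matters, since $Q_i(0)\ge\eps/B$ for both solutions. Extend the first solution backwards to the zero $-\tilde\ell_1$ of $\theta_1$, start its integrals in $Z_1,Z_2$ there, and put $l_1=\ell_1+\tilde\ell_1$. Add the function $F_6=Q_1(-\tilde\ell_1)/\eps$, which behaves like $F_3$. Steps 2 and 3 now give \eqref{eq:bvp} with $\theta=0$ at both ends.
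\end{proof}

The densities constructed above stay in a compact interval independent of $\mu$, so $\beta$ may be changed arbitrarily outside it. In particular, Theorem \ref{thm:opt} also holds for a stiffness that is bounded away from zero and has bounded derivatives of all orders. For such a stiffness, the hypothesis $\kappa_0\ge0$ in Theorem \ref{thm:convex} cannot be dropped.

\end{document}
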